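# Kemeny manipulation is Σ₂ᵖ-complete, even with three voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Hemaspaandra proved that recognizing a Kemeny consensus is coNP-complete, and conjectured that Kemeny manipulation is Σ₂ᵖ-complete. We prove the conjecture for every fixed number n of sincere voters and m of manipulators with n > m ≥ 1. For n ≤ m the problem is trivial. We also show that recognition is coNP-complete for three voters even when the ranking to be checked is one of the three votes. Both results hold for Slater's rule too. Finally, we prove their conjecture on control to a consensus.

## 1. Introduction

Votes are rankings (strict total orders) of the candidates. A *Kemeny consensus* is a ranking with the fewest pairwise disagreements with the votes. A *Slater consensus* is a ranking with the fewest disagreements with the strict majority relation. A candidate *wins* if it is first in some consensus. Voters and candidates are unweighted, and reductions are polynomial-time many-one.

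For either rule and fixed n and m, consider two problems.

- **Manipulation(n,m).** Given n votes and a candidate p, can m further votes be chosen so that p wins?
- **Recognition(n,m).** Given n votes and a ranking X, is X a consensus of these votes together with m copies of X?

### Previous results

For an unbounded number of voters, Fitzsimmons and Hemaspaandra [4] proved that consensus recognition is coNP-complete. They also proved Σ₂ᵖ-completeness of Slater manipulation with weighted candidates, and of Kemeny control to a consensus by deleting candidates. Their main conjecture is that Kemeny manipulation is Σ₂ᵖ-complete. They conjectured the same for the other types of control to a consensus, and Jain and Thakur [7] still list the voter-deletion case as a conjecture.

Kemeny aggregation is NP-hard for four voters [3]. In 2026, Peters [10] and Madarasi [8] independently proved hardness for three. Madarasi also proved that, for three voters, winner determination is Θ₂ᵖ-complete and recognition is coNP-complete, even if every pair of candidates is split 2-to-1. In that result, the ranking to be checked is supplied separately from the votes.

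Σ₂ᵖ-completeness is also known for Kemeny candidate control [5], and for manipulation in the more general setting of judgment aggregation [2]. I know of no earlier proof of the manipulation conjecture, even for an unbounded number of voters.

### New results

**Theorem 1.** For all fixed n > m ≥ 1, Manipulation(n,m) is Σ₂ᵖ-complete for both Kemeny and Slater.

**Theorem 2.** For all fixed n > m ≥ 1, Recognition(n,m) is coNP-complete for both rules. In particular, it is coNP-complete to decide whether the first of three votes is a consensus. This holds even if every pair is split 2-to-1.

The range is optimal: for n ≤ m, every instance of either problem is a yes-instance.

In *control to a consensus*, we are given a ranking X of all potential candidates and a budget. We ask whether a modification within the budget makes X, restricted to the participating candidates, a consensus.

**Theorem 3.** Kemeny control to a consensus is Σ₂ᵖ-complete for adding voters, for deleting voters, and for adding candidates.

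The main difficulty in Theorem 1 is that the manipulator decides every pair on which two sincere voters disagree. Section 5 shows that wanting p to win can nevertheless force the manipulator to follow a prescribed order.

## 2. Stable rankings

Let w assign a weight to each ordered pair of distinct candidates. A *move* from X to another ranking Y *inverts* (u,v) if u precedes v in X and follows v in Y. Its *cost* is the total weight of the inverted pairs. Call X *stable* if no move has negative cost.

Let n(u,v) be the number of sincere voters ranking u before v. The *Kemeny weight* of (u,v) is

$$2n(u,v)-(n-m),$$

and the *Slater weight* is its sign. We may rescale weights by a positive constant.

**Lemma 1.**

(a) Under these weights, the following are equivalent: X is stable; X is a consensus when all manipulators vote X; X is a consensus for some votes of the manipulators.

(b) If X is stable and a zero-cost move makes a set K consecutive without changing its internal order, then the restriction X|K is stable.

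(c) Suppose that all weights are integers ≥ −1 and that X|K is stable. Call (u,v) a *demand* if u precedes v in X, w(u,v) = −1, and u,v are not both in K. Suppose we can simultaneously send one unit of flow from u to v for every demand, using only forward pairs of positive weight that are not inside K, with weights as capacities. Then X is stable.

*Proof.* (a) For Kemeny this is Observation 6 of [4]. A move changes the Kemeny score by the sum of the majority margins of the inverted pairs. It changes the Slater score by the sum of their signs. The margin of each pair ordered as in X is largest when all manipulators vote X, and it then equals the Kemeny weight.

(b) Otherwise, follow the zero-cost move by a negative move inside K. The two moves invert disjoint sets of pairs, so their costs add.

(c) This is the usual cycle-packing bound. A move that inverts a demand inverts some step of each of its flow paths. Hence the inverted pairs not inside K have nonnegative total weight, as do those inside K. ∎

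Thus p can be made a winner exactly when some stable ranking begins with p. This gives the upper bounds in Theorems 1 and 2. If n ≤ m, all weights are nonnegative and every ranking is stable.

## 3. A placement problem

Fix a graph with vertex set [N] = {1,…,N} and r edges, and integers k ≤ N and 2 ≤ ℓ ≤ N. Call a k-set Π ⊆ [N] *good* if it contains no independent set of size ℓ.

Rutenburg [11] proved that it is Σ₂ᵖ-complete to decide whether deleting at most a given number of vertices can destroy all cliques of a given size (see also the appendix of [4]). By complementing the graph, it is Σ₂ᵖ-hard to decide whether a good set exists. For k = N the question is the complement of Independent Set, so it is coNP-hard. Adding a vertex adjacent to all others and increasing k by one preserves the answer. We may therefore assume that k is even and at least 6.

We now construct *items*, partitioned into an ordered list of *classes*. A *placement* τ assigns each item a *station* in {0,…,3N}. Item z has a *charge* c_z(t) at station t, with c_z(0) = 0. Put

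$$F(\tau)=\sum_z c_z(\tau(z))+\#\{(z,z'): z\text{ is in an earlier class than }z',\ \tau(z)>\tau(z')\}.$$

Let h be the total number of items.

**Lemma 2.** In polynomial time we can construct such a system with the following properties. The charges are even and polynomially bounded. The first class is {o_1,…,o_N}, and all other classes have even size at least 6. Moreover:

(a) If Π is good and the o_v with v ∉ Π are removed, then F(τ) ≥ 0 for every placement τ of the remaining items.

(b) Suppose that any N−k−j items are removed, where j ≥ 0, and that the indices of the remaining o_v contain an independent ℓ-set. Then some placement τ of the remaining items satisfies

$$F(\tau)+j(h-h^*)<-N^2,$$

where h\* is the number of items it puts at station 3N. It is increasing on the o_v and constant on every other class.

The case j > 0 is needed only in Section 6.

*Proof.* Let μ = 4(N+6r)². The classes and their *allowed* stations are as follows, in class order.

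| Class | Size | Allowed stations | Provisional charge per item |
|---|---|---|---|
| {o_1,…,o_N} | N | 3v−1 for o_v | −μv |
| W_v, for v = 1,…,N | μ | 3v−2 and 3v | 0 |
| K_e, for each edge e | 6 | 3v−1 for v ∈ e | −μ(N−v) |

Put h_0 = k+μN+6r and Θ = μN(N+6r)+h_0+2N. An item's charge is its provisional charge minus 2Θ at an allowed station, and 0 elsewhere. Append a last class of

$$\lambda=\Theta h_0+\mu(\ell-1)/2$$

*blockers*, each with charge 2 at every nonzero station.

Suppose each W_v is at a single allowed station. Write x_v = 1 if this is 3v, and x_v = 0 otherwise. For an item at the allowed station 3v−1, its provisional charge plus its inversions with the W-classes equals

$$-\mu x_v\ \text{ for }o_v,\qquad \mu x_v\ \text{ for a member of }K_e.\tag{1}$$

(a) There are h_0 non-blockers. Members of a class other than the first contribute identical, noninteracting terms to F. So we may assume that each such class occupies one station.

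If the blockers are at 0, every item elsewhere has λ ≥ 3Θ inversions with them and charge at least −3Θ. Hence F ≥ 0.

Otherwise the blockers pay 2λ. If some non-blocker is not at an allowed station, then F ≥ 2λ−2Θ(h_0−1)−Θ > 0. If all are at allowed stations, (1) gives

$$F\ge \mu\Big(\ell-1-\sum_{v\in\Pi}x_v+6\cdot\#\{\text{edges }uv:x_u=x_v=1\}\Big).$$

Deleting one endpoint of each counted edge from {v ∈ Π : x_v = 1} leaves an independent set, of size at most ℓ−1. So F ≥ 0.

(b) Let x indicate the independent set. Place the W_v accordingly, each o_v at 3v−1, each K_e at an endpoint with x_v = 0, and the blockers at 3N. Removing members of the W-classes only lowers the quantities in (1). At least h_0+j non-blockers remain, so

$$F\le-\mu\ell+(N+6r)^2+2\lambda-2\Theta(h_0+j)<-N^2-2\Theta j.$$

Finally, h−h\* ≤ h_0+2N ≤ 2Θ. ∎

## 4. Encoding placements by two rankings

Given rankings A and B, say that v *dominates* u if v precedes u in both. Put w_0(u,v) = −1 if v dominates u, and w_0(u,v) = 1 otherwise.

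Given a third ranking R, call w *admissible* if w ≥ w_0 everywhere, and w(u,v) = w_0(u,v) whenever v precedes u in R and u does not dominate v. A w_0-stable ranking is stable for every admissible w. The ranking R lets us handle several manipulators.

A *graded set* is a set H with injective, polynomially bounded coordinates a,b : H → ℤ_{>0}. The rankings A and B sort H by increasing a and b, respectively. The level sets of φ = a+b are H_1,…,H_κ, with values φ_1 > … > φ_κ. We require that |H_1| ≥ k, and that all other levels have even size at least 6.

A *selection* is a ranking of k members of H_1, followed by H_2,…,H_κ, in any order within levels. In a selection, no candidate dominates a later one.

**Lemma 3.** In polynomial time we can construct a graded set H with H_1 = {o_1,…,o_N}, and a ranking R of H, with the following property. Let X be a selection that uses {o_v : v ∈ Π}.

(a) If Π is good, then X is w_0-stable.

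(b) If Π is not good, then for every admissible w some move from X costs less than −N²/2.

*Proof.* Number the items of Lemma 2 as 1,…,h. The set H consists of the items and of *frame* candidates, each of which will dominate a prescribed prefix or suffix of [h]. After the item classes, append three frame classes for each t = 1,…,3N:

- Up_t has M candidates that dominate no item.
- Mid_t satisfies Σ_{x∈Mid_t} w_0(z,x) = c_z(t)−c_z(t−1) for every item z.
- Down_t has M candidates that dominate every item.

We build Mid_t from pairs. Two candidates dominating {i ≤ z} and {i ≥ z} contribute −2 to z and 0 to all other items. Two dominating {i < z} and {i > z} contribute +2 to z and 0 to all others. Add three pairs dominating ∅ and [h], so that |Mid_t| ≥ 6.

Let η be the total number of items and Mid candidates, and choose an even, polynomially bounded M > η²+3Nη. The ranking R lists the classes in reverse order, and orders H_1 as o_1,…,o_N.

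*Coordinates.* Let ν = |H| and Λ = 4ν². Give each candidate in the i-th class a point (x,y), as follows.

- Item z gets (zΛ, hΛ−i).
- For a frame candidate, write its prescribed set as [h] ∩ (s−h, s+h] with an integer s ∈ [−h,2h]. It gets ((s+½)Λ+νq, −i), where the numbers q ∈ {0,…,ν−1} are distinct for distinct frame candidates.

Put a = y+x and b = y−x, shifted by a constant to be positive. Then v dominates u exactly when y(u)−y(v) > |x(u)−x(v)|. Between two items, or two frame candidates, the horizontal distance exceeds the vertical distance. Between an item and a frame candidate, the terms involving i and q total less than Λ/2. Hence there are no coordinate ties, and exactly the prescribed dominations hold. The levels are the classes, in order.

(b) Take τ from Lemma 2(b) with j = 0. For each t ≥ 1, move the items of station t directly behind Down_t, keeping their order. Pairs from different classes have w = w_0 and contribute F(τ). The only other inverted pairs lie in H_1. There are at most N²/2 of them, and each has weight 1 by the choice of R.

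(a) Suppose a minimum-cost move X → Y has negative cost. Call the classes Up_t and Down_t *blocks*. As in Conitzer [1], we may assume that each block is consecutive in Y: move all its members, in X-order, to the position of the member whose pairs with outside candidates cost least.

The negative pairs have total weight at least −3NηM−η², whereas inverting two blocks costs M². So the blocks stay in order. Each other candidate now pays a nonnegative multiple of M against the blocks. As M > η², all of them pay zero.

Therefore Mid_t lies between Up_t and Down_t, and no item lies there. Let τ(z) be the number of Down blocks before z. The item–frame pairs and the inversions counted by F cost F(τ) in total, and all other inverted pairs have weight 1. This contradicts Lemma 2(a). ∎

## 5. Forcing a selection

**Lemma 4.** Given a graded set H and a ranking R of H, we can extend A, B and R in polynomial time to a larger candidate set, containing a candidate p, such that:

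(a) If some selection is w_0-stable, then some w_0-stable ranking begins with p.

(b) If w is admissible and some w-stable ranking begins with p, then some selection is w-stable.

### 5.1 Construction

A *gate* has parameters (c,t,e), where t ≥ c, e > c, and e−c is even. It consists of disjoint sets Q, U, V, D of new candidates, of sizes

$$|Q|=e,\qquad |U|=t+\frac{e-c}{2},\qquad |V|=\frac{e+c}{2},\qquad |D|=t+e-c.$$

Writing S = U∪V, we have

$$|S|=t+e=|D|+c,\qquad 2|U|=t+|D|,\qquad e+|U|=|V|+|D|.\tag{2}$$

An *entry* gate is exceptional: it has no Q of its own. Its e places will be filled from H.

Put ν = |H|, Δ = 4ν, φ_{κ+1} = −3φ_1, e_1 = k, and e_i = |H_i| for i ≥ 2. The gates come in this order:

1. A start gate with parameters (1,1,3). Its set Q is called P.
2. For each i = 1,…,κ: entry gate i, carry gate i, and 3(φ_i−φ_{i+1})−2 step gates.
3. A test gate, and then a sink gate.

Let E = 3Δφ_1+2 and E′ = 2Δφ_1−2. The parameters are in the table, whose last two columns are explained below.

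| Gate | (c,t,e) | Members dominating z ∈ H | Drift of z |
|---|---|---|---|
| entry i | (4, 4, e_i) | D | 4 |
| carry i | (4, 4+e_i, 2Δ−6) | D and v\* | 2Δ−4 |
| step | (4, 4, Δ−2) | D and v\* | Δ |
| test | (4, 4, E) | Q, D, and 3Δφ(z)/2 members of S | 4−E−3Δφ(z) |
| sink | (4, 4, E′) | all | −3E′−4 |

Carry, step, test and sink gates are called *local*. In each local gate, fix one member v\* of V. Orders not specified below are arbitrary.

**Ranking A** lists:

1. gate by gate, U and D, followed by Q and v\* if the gate is local;
2. the rest of the sink's V;
3. H in its A-order, interleaved with the rest of the test gate's V;
4. all remaining members of sets V, except those of the start gate;
5. P, the start gate's V, and p.

**Ranking B** lists:

1. gate by gate, V and D;
2. p, P, and the start gate's U;
3. the test gate's Q, the sink's Q, and the sink's U;
4. H in its B-order, interleaved with the test gate's U;
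5. for the entry, carry and step gates in order, Q (if local) and U.

Choose the interleavings so that each z ∈ H is preceded in A by exactly 3Δa(z)/2 members of the test gate's V, counting v\*, and in B by exactly 3Δb(z)/2 members of its U. Both sets have size E/2+2, which suffices.

**Ranking R** lists, gate by gate, D, S, and Q (if local). It then lists H in its R-order, P, and p.

The construction has polynomial size. The third column of the table can be read off from A and B. The *drift* of z ∈ H at a gate is the sum of w_0(z,x) over the gate's new candidates x. Adding the drifts from entry gate i through the sink gives

$$3\Delta(\varphi_i+3\varphi_1)+\big(4-E-3\Delta\varphi(z)\big)-(3E'+4)=4+3\Delta(\varphi_i-\varphi(z)).\tag{3}$$

Call the members of H and of all sets Q and U *positive*. Call the members of all sets V and D *negative*. For a given gate, let O be the union of H, its Q (if any), and all later gates. Its set L of *leaders* is {p} for the start gate and {p}∪P otherwise. Thus |L| = c.

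For every admissible w, the three lists give the following facts.

- **(W1)** For d ∈ D, we have w(s,d) = 1 for s ∈ S, and w(x,d) = −1 for x ∈ L∪O.
- **(W2)** For a leader l and x ∈ S∪D∪O, the weight w(l,x) is 1 if x is positive and −1 if x is negative.
- **(W3)** w(x,s) = w_0(x,s) for x ∈ O and s ∈ S.
- **(W4)** w(z,x) = w_0(z,x) for z ∈ H and every new candidate x in a gate after the start gate.

In each case R ranks the second candidate first, and the first does not dominate the second. For (W3), note that D dominates x but not s, so x cannot dominate s.

### 5.2 One gate

Juxtaposition denotes concatenation of rankings.

**Lemma 5.** Fix a gate and an admissible w. Let Z rank a subset of D∪S∪O that contains D, and let T rank t−c members of O outside Z. Suppose LZ and LTZ are stable, for some order of L. Then

$$Z=Q^*\,S\,D\,Z',$$

where Q\* consists of e positive members of O, none of them dominated by a member of S. Moreover, LZ′ and LQ\*Z′ are stable.

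*Proof.* Let I be the prefix of Z that ends with the last member of D. Write I = J_1D_1⋯J_ρD_ρ, where the D_j are the maximal runs of members of D. Let s_j and n_j count the members of S and of O in J_j.

Move the first member of D_j ahead of J_j, or ahead of LTJ_1 if j = 1. By (W1) and stability,

$$s_1\ge n_1+t,\qquad s_j\ge n_j\quad(j\ge2).\tag{4}$$

All further moves are made in LZ. Let u and v count the members of U and V in I. Let n⁺ and n⁻ count the positive and negative members of O in I. Summing (4) gives the first inequality below, and moving the last leader past I gives the second:

$$u+v\ge t+n^++n^-,\qquad u+n^+\ge v+n^-+|D|.$$

By (2), their sum says 2u ≥ 2|U|+2n⁻. Hence u = |U|, n⁻ = 0, and all the inequalities, including (4), are equalities. In particular, each leader has total weight zero to I.

Also n⁺ = |U|+v−t > 0. Each J_j with j ≥ 2 is nonempty and has s_j = n_j, so it meets O. It follows that J_ρ meets O, whether or not ρ = 1.

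Let z_j be the last member of O in J_j. If J_1 has none, let z_1 be the last leader. Moving z_j just past D_j costs at most s_j−|D_j|, so s_j ≥ |D_j|. For j = ρ, we can also move all leaders past I∖{z_ρ}, at cost −c. Hence s_ρ ≥ |D_ρ|+c.

Since Σs_j ≤ |S| = |D|+c, these inequalities are all tight too. Thus S ⊆ I and n⁺ = e.

Suppose ρ ≥ 2. Move z_1 past D_1, at cost at most 0. Then move the first member of D_2 ahead of z_1J_2, at cost s_2−n_2−1 = −1. This contradicts stability, so ρ = 1.

Moving z_1 past D must cost at least c = |S|−|D|, so z_1 precedes all of S. Therefore I = Q\*SD.

Finally, move LQ\* past SD. Each of the c leaders pays −e. Each of the e members of Q\* pays at most c, with equality only if no member of S dominates it. Stability forces equality, so this move costs zero. Moving L past I also costs zero. Lemma 1(b) now gives both stability claims. ∎

### 5.3 Proof of Lemma 4(b)

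Let pZ be stable. We apply Lemma 5 to the gates in order, each time replacing Z by Z′. We show inductively that every new candidate of a gate appears in the part Q\*SD found for that gate. Only positive candidates can be taken early, so the current D is always contained in Z.

- At the start gate, U dominates every positive member of O∖P. Hence Q\* = P, and we continue with the stable ranking pPZ′.
- At a local gate, v\* dominates every member of O∖Q. Hence Q\* = Q.
- At entry gate i we obtain some set Q\*_i of size e_i. It avoids the U of carry gate i, which is dominated by the U of entry gate i. So Q\*_i lies in the carry gate's O, and we use T = Q\*_i at that gate. At all other gates, T is empty.

The induction therefore runs through the sink. Since every new candidate appears at its own gate, each Q\*_i is a subset of H.

Work in the stable ranking obtained after the start gate. Fix i, let K = Q\*_i∪…∪Q\*_κ, and move L∪K directly behind the sink, keeping its order. Each leader has total weight zero to each part Q\*SD, so it pays −|K|. By (W4) and (3), the total cost is

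$$3\Delta\Big(\sum_{j\ge i}e_j\varphi_j-\sum_{z\in K}\varphi(z)\Big)\ge0.$$

The first sum is the least possible φ-sum of |K| members of H. For i ≥ 2, only H_i∪…∪H_κ attains it. Hence Q\*_j = H_j for all j ≥ 2, and so Q\*_1 ⊆ H_1.

For i = 1, the set K is thus ordered as a selection, and the move costs zero. By Lemma 1(b), that selection is stable. ∎

### 5.4 Proof of Lemma 4(a)

Take a w_0-stable selection, and use its i-th level, in its order, as the set Q of entry gate i. Let X list p, then QUVD for each gate in order, and then the unused members of H_1. Order each set of new candidates as in A. We apply Lemma 1(c), with K the selected candidates.

The unused members of H_1 dominate nobody. A new candidate outside P∪{p} precedes all members of later gates in A or in B, so it has weight 1 to them. Within a gate, Q precedes U in B, Q∪U precedes V in A, and D does not dominate S. Consequently, the only demands are:

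- L×(V∪D) and Q×D, for each gate;
- pairs (z,x), where z ∈ H is selected and x is a new candidate in a later gate that dominates z.

**Routing within a gate.** Let T be the Q of the preceding entry gate if this is a carry gate, and let T be empty otherwise. We route the demands L×(V∪D), (Q∪T)×D, and, in a carry gate, T×{v\*}.

Put α = |D|/|S| = 1−c/|S|. Each of the |S| sources in L∪T∪Q will bring α units to every s ∈ S, and then send 1/|S| from every s to every d ∈ D. This serves all demands into D and loads each pair in S×D with exactly 1. The sources reach S as follows.

- A member of Q sends α directly to each s.
- A leader sends one unit to each member of Q∪U, and each member of Q spreads that unit evenly over S. The total load on each pair in Q×S is then α+c/|S| = 1. By (2), the leader now has |V|+α|S| units in S, of which e/|S| ≤ α are at each member of V. Transfer flow evenly from U to V until each member of V has 1+α and each member of U has α. The extra units serve the demands into V.
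- A member z of T sends α to each s ≠ v\*. It also sends 1+α to v\*, evenly through U. The load on each pair (z,u) is at most α+2/|U| ≤ 1, because c = 4 and |U| ≥ |S|/2.

It remains to check the pairs in U×V. If t = c, then e/|S| = α, and each has load c/|U| ≤ 1. In a carry gate, each has load at most 2t/|U| ≤ 1, because |U| = t+Δ−5 ≥ 2t.

**Routing between gates.** The remaining demands lead from a selected z ∈ H_i into gates after carry gate i. Process the gates in order. The *reserve* of z is the total unused capacity of the forward pairs (z,x), where x is a new candidate in a gate already processed.

Each demand of z uses one unit of capacity leaving z, and the leaders use four more at entry gate i. So the reserve equals the sum of the drifts since entry gate i, inclusive, minus 4.

Before each remaining gate, the reserve is at least ν and at least the number of demands of z into that gate:

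| Next gate | Reserve is at least | Number of demands is at most |
|---|---|---|
| step | 2Δ−4 | Δ−1 |
| entry or carry | 3Δ−4 | 2Δ+ν−5 |
| test | 9Δφ_1+3Δ−4 | 3E+4 = 9Δφ_1+10 |
| sink | 3E′+4 | 3E′+4 |

The second row holds because a step gate follows every carry gate. The last row follows from (3).

Route each demand (z,y) into the next gate along paths z → x → y, splitting it in proportion to the unused capacities that make up the reserve. The table shows that no pair (z,x) is overloaded. Each z puts at most 1/ν on each pair (x,y). Such a pair joins new candidates of different gates, with x not a leader, so it has capacity 1 and is used for nothing else.

All demands are routed without using a pair inside H. Hence X is stable. ∎

## 6. Three sincere voters and one manipulator

This parity case needs a separate construction. After rescaling, the Kemeny weight is n(u,v)−1 and the Slater weight is min{n(u,v)−1, 1}. The proof below applies to both.

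**Lemma 6.** In polynomial time we can construct three votes and a candidate p such that some stable ranking begins with p if and only if a good set exists.

*Proof.* Take the system of Lemma 2, and let β ≥ 1 bound all |c_z(t)−c_z(t−1)|.

Let G_1 list the items in class order, starting with o_1,…,o_N. It then lists β *bumpers* of type t, for t = 1,…,3N in turn.

Let G_2 consist of segments t = 1,…,3N. Segment t first contains h *stops* for each bumper of type t. It then contains β−c_z(t)+c_z(t−1) *rewards* for each item z. Between every two consecutive stops or rewards of G_2, insert more *neutral* candidates than there are rewards in total. Call these orders of G_1 and G_2 *standard*, and put G = G_1∪G_2.

Group each item with its rewards and each bumper with its stops. Each neutral candidate forms its own group. Let A and B list the groups in opposite orders. Within a group, both put the item last or the bumper first, and they order the other members oppositely.

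Put g = |G_1|−(N−k). Add p and sets U, S, D with |U| = |S| = g+1 and |D| = g. The three votes are

$$U\,S\,D\,p\,A,\qquad S\,D\,B\,U\,p,\qquad D\,G_2\,p\,G_1\,U\,S.$$

The weights are as follows.

- Inside G_1 or G_2, a pair has weight 1 if it is in standard order, and 0 otherwise.
- From u ∈ G_1 to v ∈ G_2, the weight is −1 if v is a reward of u, 1 if v is a stop of u, and 0 otherwise.
- Pairs of types (p,G_1), (G,U), (U,S) and (S,D) have weight 1.
- Pairs of types (p,G_2), (p,U), (p,S), (G,S) and (U,D) have weight 0.
- Pairs of types (p,D) and (G,D) have weight −1.

All other weights are nonnegative.

**Suppose Π is good.** Let G′ be G_1 without the o_v for v ∉ Π. Let X be pG′USDG_2, with standard orders, followed by the omitted items.

The demands not inside G are ({p}∪G′)×D. To route them, p sends one unit to each member of G′. Each member of G′ then spreads its g+1 units evenly over U. From there, spread all flow evenly over S, and then over D. Every load is at most 1. By Lemma 1(c), it remains to show that G′G_2 is stable.

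A move that inverts two non-neutral members of G_2 inverts each neutral candidate between them with one of the two. This costs more than all rewards together. So consider a move that keeps the non-neutral members in order.

Let τ(z) be the largest t such that item z ends up after all stops of segment t, or 0 if there is none. Then z passes at most βτ(z)−c_z(τ(z)) of its rewards. A bumper of type t either passes all its h stops, or is inverted with every item having τ(z) ≥ t. In both cases it pays at least the number of such items. Finally, z ends up after z′ whenever τ(z) > τ(z′). The cost is therefore at least F(τ) ≥ 0.

**Conversely, suppose X is stable and begins with p.** Let I be the part of X after p, through the last member of D. Ignoring members of U, write I = J_1D_1⋯J_ρD_ρ as before. Let s_j and n_j count the members of S and of G in J_j. Moving members of D forward gives s_1 ≥ n_1+1, and s_j ≥ n_j for j ≥ 2.

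Moving p past I shows that I contains at least g members of G_1. Since |S| = g+1, all these inequalities are tight. So S ⊆ I, and G′ = G∩I consists of exactly g members of G_1. Every J_j meets G′; for j = 1, this is because p could otherwise profitably pass D_1.

Let z_j be the last member of G′ in J_j. Let u_j count the members of U between z_j and the end of D_j. Moving z_j past D_j gives u_j ≥ |D_j|. Taking p along with z_ρ gives u_ρ ≥ |D_ρ|+1. Since |U| = |D|+1, equality holds throughout.

If ρ ≥ 2, move z_1 past D_1 and then move the first member of D_2 ahead of z_1. The total cost is −1. Hence ρ = 1, and all of U∪D follows G′ within I. Moving p and G′ to the end of I now costs −g+g = 0. By Lemma 1(b), X|G is stable, and it begins with G′.

Suppose no good set exists. Let G′ omit j bumpers, and hence N−k−j items. At least k of the o_v remain, so Lemma 2(b) supplies a placement τ. Form a ranking Y of G as follows, using standard order within each set:

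1. Start with G_2.
2. Put the items of station t directly after segment t, or at the front if t = 0.
3. Put the type-t bumpers of G′ directly before segment t, after the items of station t−1.
4. Put G_1∖G′ last.

Consider the move from X|G to Y. Pairs inside G_1 or G_2 that Y puts in standard order cost nothing. An item at station t passes βt−c_z(t) of its rewards, and at most βt bumpers. For the h\* items at station 3N, the latter bound drops by j. Item–item pairs cost at most the inversions counted in F. Bumpers in G′ pass none of their stops, and each omitted bumper pays at most h for its stops. No other inverted pair has positive weight.

The cost is at most F(τ)+j(h−h\*) < 0, a contradiction. ∎

## 7. Proofs of Theorems 1 and 2

Adding a sincere vote and its reverse changes no weight. So it suffices to treat n = m+1 and n = m+2.

- For n = m+1, use the votes A and B and m−1 copies of R. The Kemeny weight is 2n(u,v)−1.
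- For n = m+2 with m ≥ 2, use two copies each of A and B, and m−2 copies of R. Half the Kemeny weight is n(u,v)−1.

In both cases, these weights and their signs are admissible.

With the rankings of Lemma 4, Lemmas 3 and 4 show that some stable ranking begins with p exactly when a good set exists. Lemma 6 covers the remaining case (n,m) = (3,1). This proves Theorem 1.

For Theorem 2, take k = N. Use the rankings of Lemma 3 on H, and let X be any selection. Then X is stable exactly when the graph has no independent ℓ-set. No candidate dominates a later one in X, so the three votes X, A, B split every pair 2-to-1. For (n,m) = (3,1), use the ranking X built from Π = [N] in the proof of Lemma 6. ∎

## 8. Proof of Theorem 3

Membership in Σ₂ᵖ is immediate: guess the modification and check all moves.

For hardness, take H from Lemma 3, put ν = |H|, and set the budget to d = N−k. Add a set Z_v of ν *guards* for each v ∈ [N], and three dummies f_1, f_2, f_3. The target is

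$$X=o_1Z_1\cdots o_NZ_N\,H_2\cdots H_\kappa\,f_1f_2f_3.$$

For J ⊆ [N], define weights w^J on the pairs ordered as in X. Inside H, use w_0. Give weight 1 from every guard to every member of H∖H_1, and from o_v to Z_v for v ∈ J. All other weights are 0.

**Claim.** X is w^J-stable for some J with |J| ≤ d if and only if a good set exists. In that case we can take |J| = d.

If Π is good, let J = [N]∖Π. The selection for Π is stable. Each o_v with v ∈ J has at most ν demands, which we route through distinct members of Z_v. Lemma 1(c) applies.

Now suppose no good set exists and |J| ≤ d. Choose a k-set Π disjoint from J. Move all guards and all o_v with v ∉ Π to the front, keeping their order. This costs at most k(N−k) ≤ N²/4. Then apply the move of Lemma 3(b). The total cost is negative, which proves the claim.

Following McGarvey [9], we obtain a profile 𝒫^J with margins 2w^J from pairs of votes xyσ and σ^{rev}xy, where σ ranks all other candidates. Each such pair adds 2 to the margin of (x,y) and cancels elsewhere. The dummies always lie in σ, and we order them f_1f_3f_2 there. Each vote then agrees with X on exactly one of (f_1,f_2) and (f_2,f_3).

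Let X_0 be X with each o_u moved directly behind Z_u. Let X_v be the same, except that o_v is not moved.

**Adding voters.** The registered votes are 𝒫^∅ and d copies of the reverse of X_0. The votes X_1,…,X_N may be added. If fewer than d are added, the adjacent pair (f_1,f_2) has negative margin, so X is not a consensus. Adding the X_v for v in a d-set J produces the margins 2w^J.

**Deleting voters.** The votes are 𝒫^{[N]}, k copies of X_0, and the reverses of X_1,…,X_N. The margins of (f_1,f_2) and (f_2,f_3) sum to −2d, and both must become nonnegative. Deleting a reversed X_v raises this sum by 2, and no other deletion raises it. So we must delete the reversed X_v for v in some d-set J. This produces the margins 2w^J.

**Adding candidates.** Replace each Z_v by one guard that may be added. Give it weight ν from o_v and weight 1 to each member of H∖H_1, and realize twice these weights as margins. The proof of the claim applies with J the set of added guards, now routing all demands of o_v through its single guard.

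In each case, control is possible exactly when a good set exists. ∎
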